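\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,#2\rangle_N}
\newcommand{\toP}{\xrightarrow{\ \mathbb P\ }}
\DeclareMathOperator{\osc}{osc}

\title{A Short Proof of the Dynamical $\Phi^4$ Limit of the\\ Ising--Kac Model on the Sierpi\'nski Gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chen and Yang recently showed that near-critical Glauber dynamics with a heat-kernel Kac interaction on the Sierpi\'nski gasket converge to the dynamical $\Phi^4$ equation. We give a simpler proof of their theorem. The drift of the microscopic local field obeys a global one-sided Lipschitz bound, so one energy inequality reduces the theorem to a linear problem. That problem is settled by the martingale central limit theorem and a finite-rank approximation of point values. The argument needs no truncation, chaining or local limit theorem, and the initial field only has to converge in mean square in space.
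\end{abstract}

\tableofcontents

\section{Introduction}

Near its critical temperature, a ferromagnet with spin-flip dynamics is expected to follow the dynamical $\Phi^4$ equation on large scales. For Kac interactions on Euclidean lattices this is a theorem in dimensions one, two and three \cite{BPRS,FR,MW,GMW}. Chen and Yang \cite{CY} carried the correspondence over to a fractal. They let the spins on graph approximations of the Sierpi\'nski gasket interact through the heat kernel, and their principal result identifies the limit of the magnetization as the solution of
\begin{equation}\label{eq:phi4}
 \partial_t\Phi=L\Phi+A\Phi-\tfrac13\Phi^3+\sqrt{2/\theta}\,\xi,
 \qquad \Phi(0,\cdot)=\Phi_0 .
\end{equation}

Their proof treats the nonlinearity as a locally Lipschitz map in the supremum norm. The dynamics must then be stopped and modified when the field becomes large, and the discrete stochastic convolution must be shown to converge uniformly in space and time. Most of the proof goes into these two tasks.

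We show that both can be omitted. Because $\tanh$ is $1$-Lipschitz and the interaction is a contraction, the exact microscopic drift is one-sided Lipschitz in $L^2$, with a constant that depends neither on the graph level nor on the size of the field. It is then enough for the stochastic convolution to converge in $L^6$, and for this we only need a moment bound at one space--time point at a time.

\paragraph{Organization of the paper.}
The model, the theorem and the related literature occupy the rest of this section. Section~\ref{sec:gasket} contains three deterministic lemmas. Section~\ref{sec:limit} constructs the solution of \eqref{eq:phi4} and proves the theorem.

\subsection{The heat-kernel Kac model}

Let $K$ be the Sierpi\'nski gasket and $m$ its self-similar probability measure. Let $L\le0$ be the Neumann Laplacian, $P_t=e^{tL}$ its semigroup, $p_t$ the heat kernel, and $D_C(L)$ the domain of $L$ as a generator on $C(K)$. The norm of $C(K)$ is written $\|\cdot\|_K$.

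The level-$N$ graph $(V_N,E_N)$ has $n=\frac32(3^N+1)$ vertices. Let $m_N$ be the uniform probability measure on $V_N$. \emph{The inner product $\ip\cdot\cdot$ and the norms $\|\cdot\|_p$, $1\le p\le\infty$, always refer to $m_N$.} Functions on $K$ are restricted to $V_N$ when necessary, and $\iota_N$ denotes harmonic extension from $V_N$ to $K$. Put
\[
 L_Nu(x)=\tfrac32\,5^N\sum_{y\sim x}\bigl(u(y)-u(x)\bigr),\qquad P^N_t=e^{tL_N},
\]
and let $p^N_t$ be the kernel of $P^N_t$ with respect to $m_N$. The interaction at heat time $\eta>0$ is $P^N_\eta$ without its diagonal:
\[
 J_N=P^N_\eta-D_N,\qquad D_Nu(x)=n^{-1}p^N_\eta(x,x)\,u(x).
\]
The Glauber dynamics at inverse temperature $\beta\ge0$ is the Markov chain $\sigma^N$ on $\{-1,1\}^{V_N}$ in which the spin at $x$ flips at rate
\[
 c(\sigma,x)=\tfrac12\bigl[1-\sigma(x)\tanh\bigl(\beta (J_N\sigma)(x)\bigr)\bigr]\in[0,1].
\]

\subsection{Main result}

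Throughout the paper, $\eta=\eta_N$ and $\beta=\beta_N$ satisfy
\begin{equation}\label{eq:scaling}
 n\eta^2\longrightarrow\theta\in(0,\infty),\qquad
 \frac{\beta-1}{\eta}\longrightarrow A\in\R .
\end{equation}
The rescaled spins and their empirical field are
\[
 X^N_t=\eta^{-1/2}\sigma^N_{t/\eta},\qquad
 \mathcal X^N_t(\varphi)=\ip{X^N_t}{\varphi}.
\]
In particular $\mathcal X^N_0(p^N_\eta(x,\cdot))=P^N_\eta X^N_0(x)$. In \eqref{eq:phi4}, $\xi$ is a space--time white noise of intensity $dt\,m(dx)$.

\begin{theorem}[Chen--Yang {\cite[Section~1.2.3]{CY}}]\label{thm:main}
Assume \eqref{eq:scaling}, fix $\Phi_0\in C(K)$, and suppose that $\iota_NP^N_\eta X^N_0\Longrightarrow\Phi_0$ in $C(K)$. Let $\Phi$ be the mild solution of \eqref{eq:phi4}. For any $\varphi_1,\dots,\varphi_k\in D_C(L)$,
\[
 \bigl(\mathcal X^N(\varphi_i)\bigr)_{i=1}^k
 \Longrightarrow
 \Bigl(\int_K\Phi_\cdot\,\varphi_i\,dm\Bigr)_{i=1}^k
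 \qquad\text{in }D(\R_+;\R^k).
\]
\end{theorem}

\begin{remark}
We use the hypothesis on the initial data only through its consequence
\begin{equation}\label{eq:initial}
 \|P^N_\eta X^N_0-\Phi_0\|_2\toP0,
\end{equation}
so the theorem holds under this weaker assumption. On the other hand, the proof in \cite{CY} shows along the way that the local field $J_NX^N$ converges in $D(\R_+;C(K))$. That is not part of the theorem, and our argument gives convergence of the local field only in $L^2$ in space and time.
\end{remark}

The proof has three steps. We first couple the martingale of the spin system with $\xi$. We then insert the \emph{limiting} reaction term $A\Phi-\frac13\Phi^3$ as a source in the discrete \emph{linear} equation, and show that the solution converges to $\Phi$ in $L^6$. This solution nearly solves the discrete nonlinear equation, so the one-sided Lipschitz bound keeps it close to the true local field.

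Besides standard martingale calculus, we quote four things: textbook properties of the gasket, continuity of the limiting stochastic convolution \cite{HY}, the finite-dimensional martingale central limit theorem, and Skorokhod's representation theorem. No result of \cite{CY} is assumed.

\subsection{Relation to previous work}

The one-dimensional results rest on a comparison with the voter model. Bertini, Presutti, R\"udiger and Saada \cite{BPRS} use the density of the Glauber dynamics with respect to that model. Fritz and R\"udiger \cite{FR} couple the two processes and derive an energy inequality. An energy comparison with a linear approximation is therefore an old idea in this subject. Our linear approximation is driven by the martingale of the Glauber dynamics itself, so no second particle system appears.

Chen and Yang \cite{CY} adapt the stopping argument that Mourrat and Weber \cite{MW} developed in two dimensions. We keep several elements of \cite{CY}: the equation for the local field, which goes back to \cite{MW}; the bound on $L_N\varphi$; the barriers used to solve \eqref{eq:phi4}; and the final passage from the local field to the spins. Controlling a time-integrated kernel by a resolvent and the resistance metric also follows \cite[Section~5.2]{CY} and, in the continuum, Hambly and Yang \cite{HY}. The following parts of \cite{CY} are no longer needed:
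\begin{itemize}
\item the truncated equations, the exit times, the continuation of the noise by Poisson processes, and the removal of the truncation;
\item tightness in $D([0,T];C(K))$, with its temporal kernel increments, covering numbers, chaining with $64$th moments, and estimates between grid times;
\item the local limit theorem for $p^N_t$, and all volume and heat-kernel bounds involving the spectral dimension.
\end{itemize}

The auxiliary linear equation comes from numerical analysis. Qi and Wang \cite{QW} use such a process, together with monotonicity of the cubic term, to estimate finite element errors for the stochastic Allen--Cahn equation. Cancelling the noise by subtracting a linear solution is familiar from Da Prato and Debussche \cite{DPD}. What we add is that the spin system satisfies the required stability bound exactly, see \eqref{eq:onesided}, and that the linear problem then yields to the qualitative estimates of Section~\ref{sec:gasket}.

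\section{The gasket and the interaction operator}\label{sec:gasket}

From now on $T>0$ is fixed. Constants $C$ may depend on $T$ and on the sequences in \eqref{eq:scaling}, but not on $N$ or $\varepsilon$.

\subsection{Resistance geometry and finite-rank approximation}

Let $(\mathcal E,\mathcal F)$ be the standard energy form on $K$ and $R$ its resistance metric. We use the following facts from \cite[Chapters~1--3 and~5]{Kigami} and \cite[Chapters~1--2]{Strichartz}.
\begin{enumerate}
\item[(G1)] The measure $m$ has full support and $m_N\Rightarrow m$. Hence $\int\psi\,dm_N\to\int\psi\,dm$ uniformly on compact subsets of $C(K)$.
\item[(G2)] The metric $R$ induces the topology of $K$, and $|f(x)-f(y)|^2\le R(x,y)\mathcal E(f,f)$ for $f\in\mathcal F$.
\item[(G3)] For $f\in\mathcal F$ and $u:V_N\to\R$,
\[
 \mathcal E(f,\iota_Nu)=(5/3)^N\sum_{\{x,y\}\in E_N}\bigl(f(x)-f(y)\bigr)\bigl(u(x)-u(y)\bigr).
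\]
The function $\iota_N\mathbf 1_x$ is nonnegative, is supported on the level-$N$ cells containing $x$, and has integral $3^{-N-1}$ over each. There are two such cells, or one if $x$ is among the three corners $V_0$.
\item[(G4)] $(P_t)$ is a strongly continuous Markov semigroup on $C(K)$, so $D_C(L)$ is dense. Each $\varphi\in D_C(L)$ lies in $\mathcal F$, and $\mathcal E(\varphi,f)=-\int fL\varphi\,dm$ for all $f\in\mathcal F$.
\end{enumerate}

For $u:V_N\to\R$ set $\mathcal E_N(u)=-\ip u{L_Nu}$ and
\[
 \osc_\varepsilon(u)=\max\{|u(x)-u(y)|:x,y\in V_N,\ R(x,y)\le\varepsilon\}.
\]
By (G3), $\mathcal E(\iota_Nu,\iota_Nu)=(1+3^{-N})\mathcal E_N(u)$. Thus (G2) gives
\begin{equation}\label{eq:morrey}
 \osc_\varepsilon(u)^2\le2\varepsilon\,\mathcal E_N(u).
\end{equation}
A function of small oscillation is nearly determined by finitely many test functions.

\begin{lemma}\label{lem:rank}
Let $0<\varepsilon\le1$. There is a map $x\mapsto\rho_x$ from $K$ to a finite subset of $D_C(L)$ such that the operator $\Pi_\varepsilon u(x)=\ip u{\rho_x}$ satisfies, for all large $N$ and all $u:V_N\to\R$,
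\[
 \|u-\Pi_\varepsilon u\|_\infty\le\osc_\varepsilon(u)+\varepsilon\|u\|_1 .
\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many nonempty open sets $O_i$ of $R$-diameter at most $\varepsilon$. Choose continuous $\chi_i\ge0$ supported in $O_i$ with $\int\chi_i\,dm=1$, and $\rho^i\in D_C(L)$ with $\|\rho^i-\chi_i\|_K<\varepsilon$. For each $x$, pick $i$ with $x\in O_i$ and set $\rho_x=\rho^i$. By (G1), for large $N$ the functions $\bar\chi_i=\chi_i/\ip{\chi_i}1$ all satisfy $\|\rho^i-\bar\chi_i\|_K\le\varepsilon$. The number $\ip u{\bar\chi_i}$ is a weighted average of $u$ over $O_i\cap V_N$. It is therefore within $\osc_\varepsilon(u)$ of $u(x)$, and it is within $\varepsilon\|u\|_1$ of $\Pi_\varepsilon u(x)$.
\end{proof}

We write $C_\varepsilon=\max_x\|\rho_x\|_K$.

\subsection{Heat-kernel averaging and semigroup approximation}

Define
\[
 B_N=\frac{J_N-I}\eta,\qquad S^N_t=e^{tB_N}=e^{-t/\eta}e^{tJ_N/\eta},\qquad
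 p^*_N=\max_{x,y\in V_N}p^N_\eta(x,y).
\]
The symmetric matrix $J_N$ is substochastic. Hence $J_N$ and $S^N_t$ are commuting symmetric contractions for every norm $\|\cdot\|_p$, and $B_N\le0$.

\begin{lemma}\label{lem:smoothing}
We have $\eta p^*_N\to0$. Equivalently,
\begin{equation}\label{eq:diag}
 p^*_N/n=o(\eta)=o(n^{-1/2}).
\end{equation}
Moreover, for each $0<\varepsilon\le1$, all large $N$ and all $u:V_N\to\R$,
\begin{equation}\label{eq:smoothing}
 \|(I-\Pi_\varepsilon)J_Nu\|_\infty^2\le6\varepsilon\,\ip u{(I-B_N)u}.
\end{equation}
\end{lemma}

\begin{proof}
For $s\ge0$ we have $se^{-2s}\le e^{-s}(1-e^{-s})$. Applied to the eigenvalues of $-\eta L_N$, this gives
\begin{equation}\label{eq:spectral}
 \eta\,\mathcal E_N(P^N_\eta u)\le\min\bigl\{\ip u{P^N_\eta u},\ \ip u{(I-P^N_\eta)u}\bigr\}.
\end{equation}

Choose $x$ so that $q=p^N_\eta(x,\cdot)=P^N_\eta(n\mathbf 1_x)$ has maximum $p^*_N$. Then $\|q\|_1=1$, and the first bound in \eqref{eq:spectral} gives $\mathcal E_N(q)\le p^*_N/\eta$. By Lemma~\ref{lem:rank} and \eqref{eq:morrey}, for large $N$,
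\[
 p^*_N\le C_\varepsilon+\varepsilon+\sqrt{2\varepsilon p^*_N/\eta}
 \le C_\varepsilon+\varepsilon+\tfrac12p^*_N+\varepsilon/\eta .
\]
So $\limsup\eta p^*_N\le2\varepsilon$ for every $\varepsilon$. Since $n\asymp\eta^{-2}$, this is \eqref{eq:diag}.

Because $D_N\ge0$, the second bound in \eqref{eq:spectral} gives $\mathcal E_N(P^N_\eta u)\le\ip u{-B_Nu}$. Because $\|u\|_\infty\le\sqrt n\,\|u\|_2$, \eqref{eq:diag} gives $\osc_\varepsilon(D_Nu)\le2\|D_Nu\|_\infty\le\varepsilon\|u\|_2$ for large $N$. Lemma~\ref{lem:rank} and \eqref{eq:morrey} now yield
\[
 \|(I-\Pi_\varepsilon)J_Nu\|_\infty\le\sqrt{2\varepsilon\ip u{-B_Nu}}+2\varepsilon\|u\|_2 ,
\]
and \eqref{eq:smoothing} follows by Cauchy--Schwarz.
\end{proof}

The next proof is the usual Trotter--Kato argument.

\begin{lemma}\label{lem:semigroup}
For $\varphi\in D_C(L)$ and $\psi\in C(K)$,
\[
 \|B_N\varphi-L\varphi\|_6\longrightarrow0,\qquad
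 \gamma_N(\psi):=\sup_{t\le T}\|S^N_tJ_N\psi-P_t\psi\|_6\longrightarrow0 .
\]
Also $\gamma_N(\psi)\le2\|\psi\|_K$.
\end{lemma}

\begin{proof}
Taking $u=\mathbf 1_x$ in (G3) and using (G4), we find
\[
 L_N\varphi(x)=\tfrac32\,3^N\int_K(\iota_N\mathbf 1_x)\,L\varphi\,dm .
\]
For $x\notin V_0$ this is an average of $L\varphi$ over the cells at $x$, and for $x\in V_0$ it is half of such an average. Since $L\varphi$ is uniformly continuous and $m_N(V_0)\to0$,
\[
 \|L_N\varphi\|_\infty\le\|L\varphi\|_K,\qquad \|L_N\varphi-L\varphi\|_6\to0 .
\]
The first bound gives $\sup_{s\le\eta}\|P^N_s\psi-\psi\|_\infty\le\eta\|L\varphi\|_K+2\|\psi-\varphi\|_K$. By density of $D_C(L)$, the left side tends to zero for every $\psi\in C(K)$. Now write
\[
 B_N\varphi-L\varphi
 =\frac1\eta\int_0^\eta\Bigl[P^N_s(L_N\varphi-L\varphi)+(P^N_s-I)L\varphi\Bigr]ds-\frac{D_N\varphi}\eta .
\]
By these estimates and \eqref{eq:diag}, the right side tends to zero in $\|\cdot\|_6$, and it is bounded by $C(\|L\varphi\|_K+\|\varphi\|_K)$.

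Differentiating $s\mapsto S^N_{t-s}P_s\varphi$ and using $J_N=I+\eta B_N$ gives
\[
 \gamma_N(\varphi)\le\eta\|B_N\varphi\|_6+\int_0^T\|(B_N-L)P_s\varphi\|_6\,ds .
\]
This tends to zero by dominated convergence. By contractivity, $\gamma_N$ is a seminorm bounded by $2\|\cdot\|_K$, so the convergence extends to all of $C(K)$.
\end{proof}

\section{The stochastic Allen--Cahn limit}\label{sec:limit}

Put $F(z)=Az-\frac13z^3$ and
\[
 W_t(\psi)=\sqrt{\frac2\theta}\int_0^t\!\!\int_K\psi(y)\,\xi(dy,ds),\qquad
 Z_t(x)=\sqrt{\frac2\theta}\int_0^t\!\!\int_Kp_{t-s}(x,y)\,\xi(dy,ds).
\]
Hambly and Yang \cite[Theorem~1.2]{HY} prove that $Z$ has a version jointly continuous on $\R_+\times K$, and we fix that version. A mild solution of \eqref{eq:phi4} is an adapted process with paths in $C(\R_+;C(K))$ such that
\begin{equation}\label{eq:mild}
 \Phi_t=P_t\Phi_0+\int_0^tP_{t-s}F(\Phi_s)\,ds+Z_t .
\end{equation}

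\begin{proposition}\label{prop:wp}
Equation \eqref{eq:phi4} has exactly one mild solution.
\end{proposition}

\begin{proof}
We argue pathwise on $[0,T]$. Let $Y_t=P_t\Phi_0+Z_t$ and
\[
 r=\sup_{t\le T}\|Y_t\|_K,\qquad \kappa=r+\sqrt{3|A|},\qquad
 \lambda=\max_{|z|\le r+\kappa}|F'(z)|.
\]
Adding and subtracting $\lambda v$ in the equation for $v=\Phi-Y$ puts \eqref{eq:mild} in the equivalent form
\[
 v_t=\int_0^te^{-\lambda(t-s)}P_{t-s}\bigl[F(Y_s+v_s)+\lambda v_s\bigr]ds .
\]
For $|y|\le r$, the function $z\mapsto F(y+z)+\lambda z$ is nondecreasing on $[-\kappa,\kappa]$. Since $F(y+\kappa)\le0\le F(y-\kappa)$, its absolute value there is at most $\lambda\kappa$. The Picard iterates started from zero therefore satisfy $|v|\le\kappa$, and they converge because $F$ is Lipschitz on bounded sets. Gronwall's inequality gives uniqueness. It also gives continuous dependence of $\Phi_t$ on $Y|_{[0,t]}$, and hence adaptedness.
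\end{proof}

\subsection{The local field and the noise}

Let $H^N_t=J_NX^N_t$ be the rescaled local field. By \eqref{eq:diag}, $\|D_NX^N_0\|_\infty\to0$, so \eqref{eq:initial} implies
\begin{equation}\label{eq:H0}
 \|H^N_0-\Phi_0\|_2\toP0 .
\end{equation}
The coordinate $X^N(x)$ changes sign at rate $c_t(x)/\eta$, where $c_t(x)=c(\sigma^N_{t/\eta},x)$. Dynkin's formula therefore reads
\[
 dX^N_t=\frac{g_N(H^N_t)-X^N_t}\eta\,dt+dM^N_t,\qquad
 g_N(z)=\frac{\tanh(\beta\sqrt\eta\,z)}{\sqrt\eta},
\]
where $M^N$ is a martingale of finite variation with $M^N_0=0$. Set $f_N(z)=(g_N(z)-z)/\eta$ and apply $J_N$. This gives
\begin{equation}\label{eq:H}
 dH^N_t=b_N(H^N_t)\,dt+J_N\,dM^N_t,\qquad
 b_N(u)=\frac{J_Ng_N(u)-u}\eta=B_Nu+J_Nf_N(u).
\end{equation}
The function $g_N$ is $\beta$-Lipschitz and $J_N$ is a contraction. By Cauchy--Schwarz, for \emph{all} $u,v:V_N\to\R$,
\begin{equation}\label{eq:onesided}
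 \ip{b_N(u)-b_N(v)}{u-v}\le a\|u-v\|_2^2,\qquad
 a:=\sup_N\frac{|\beta-1|}\eta<\infty .
\end{equation}
This inequality replaces the truncation. We use it once for the noise and once for the nonlinearity.

Write $M^N_t(u)=\ip{M^N_t}u$. The jumps of $M^N(u)$ have size at most $2\|u\|_\infty/(n\sqrt\eta)$, and the predictable covariation of $M^N(u)$ and $M^N(v)$ is
\begin{equation}\label{eq:bracket}
 \frac4{n\eta^2}\int_0^t\ip{c_s}{uv}\,ds .
\end{equation}
Since $c_s\le1$, Doob's inequality gives
\begin{equation}\label{eq:doob}
 \E\sup_{t\le T}M^N_t(u)^2\le C\|u\|_2^2,
 \qquad\text{and likewise}\qquad
 \E\sup_{t\le T}W_t(\psi)^2\le C\|\psi\|_K^2 .
\end{equation}

We use the martingale central limit theorem \cite[Chapter~7, Theorem~1.4]{EK} in the following form. Consider $\R^k$-valued martingales started at zero, whose jumps are bounded by constants tending to zero. Suppose their predictable covariations are continuous and converge in probability to $t\Sigma$ for every $t$, with $\Sigma$ deterministic. Then the martingales converge in law in $D(\R_+;\R^k)$ to Brownian motion with covariance $\Sigma$.

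\begin{lemma}\label{lem:noise}
The chains $\sigma^N$ and the noise $\xi$ can be realized on one probability space so that the following holds. If $\psi\in C(K)$ and the deterministic functions $u_N:V_N\to\R$ satisfy $\|u_N-\psi\|_2\to0$, then
\[
 \E\sup_{t\le T}|M^N_t(u_N)-W_t(\psi)|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
\emph{The rates are close to $\frac12$.}
We have $\|J_N\mathbf 1_x\|_2^2\le\|J_N\mathbf 1_x\|_\infty\|J_N\mathbf 1_x\|_1\le p^*_N/n^2$. Dynkin's formula and \eqref{eq:onesided} with $v=0$ give
\[
 \frac d{dt}\E\|H^N_t\|_2^2
 =\E\Bigl[2\ip{b_N(H^N_t)}{H^N_t}+\frac4{\eta^2}\sum_xc_t(x)\|J_N\mathbf 1_x\|_2^2\Bigr]
 \le2a\,\E\|H^N_t\|_2^2+Cp^*_N .
\]
The variable $\eta\|H^N_0\|_2^2$ is at most one, and it tends to zero in probability by \eqref{eq:H0}. Gronwall's inequality and Lemma~\ref{lem:smoothing} then give
\[
 \sup_{t\le T}\eta\,\E\|H^N_t\|_2^2\le C\bigl(\eta\,\E\|H^N_0\|_2^2+\eta p^*_N\bigr)\longrightarrow0 .
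\]
Since $|c_t-\frac12|\le\frac\beta2\sqrt\eta\,|H^N_t|$, the covariation \eqref{eq:bracket} converges in $L^1(\mathbb P)$ to $(2t/\theta)\int uv\,dm$, for all $t$ and all $u,v\in C(K)$.

\emph{Coupling.}
Let $(\psi_j)$ be a dense sequence in $C(K)$. By the central limit theorem, $(M^N(\psi_j))_j\Longrightarrow(W(\psi_j))_j$ in the Polish space $D(\R_+;\R)^{\mathbb N}$. Use Skorokhod's representation theorem to make this convergence almost sure. It is then locally uniform, because the limits are continuous. The limiting family determines a white noise $\xi$ by linearity and density. On an extension of the space, sample each $\sigma^N$ from its regular conditional law given $(M^N(\psi_j))_j$.

The bounds \eqref{eq:doob} provide uniform integrability, so the assertion holds when $u_N=\psi=\psi_j$. In general, \eqref{eq:doob} and the triangle inequality bound the upper limit of the expectation by $C\|\psi-\psi_j\|_K$, for every $j$.
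\end{proof}

We work on this probability space from now on. Each martingale estimate below concerns only the law of $\sigma^N$ or only that of $\xi$, so no common filtration is needed.

\subsection{Convergence of the stochastic convolution}

The first lemma is the standard exponential martingale bound (cf.\ \cite{Freedman}).

\begin{lemma}\label{lem:moment}
Let $u_s:V_N\to\R$, $0\le s\le t$, be deterministic and continuous in $s$. Suppose that, for some $\delta>0$,
\[
 \frac2{n\sqrt\eta}\sup_{s\le t}\|u_s\|_\infty\le\delta,\qquad
 \frac4{n\eta^2}\int_0^t\|u_s\|_2^2\,ds\le\delta^2 .
\]
Then $Y_t=\int_0^t\ip{u_s}{dM^N_s}$ satisfies $\E Y_t^6\le C\delta^6$.
\end{lemma}

\begin{proof}
By homogeneity take $\delta=1$. Let $j_s(x)\in[-1,1]$ be the jump of $Y$ that a flip at $x$ would cause at time $s$. By It\^o's formula,
\[
 \exp\Bigl(Y_r-\int_0^r\sum_x\frac{c_s(x)}\eta\bigl(e^{j_s(x)}-1-j_s(x)\bigr)ds\Bigr),\qquad r\le t,
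\]
is a positive local martingale started at one. Since $e^j-1-j\le j^2$ on $[-1,1]$, the integral is at most one. Hence $\E e^{Y_t}\le e$, and the same holds for $-Y_t$.
\end{proof}

Define the discrete stochastic convolution and a space--time norm by
\[
 Z^N_t=\int_0^tS^N_{t-s}J_N\,dM^N_s,\qquad
 \|u\|_{6,T}=\Bigl(\int_0^T\|u_t\|_6^6\,dt\Bigr)^{1/6}.
\]

\begin{proposition}\label{prop:Z}
For every $\varphi\in D_C(L)$,
\[
 \sup_{t\le T}|\ip{Z^N_t-Z_t}\varphi|\toP0,
 \qquad\text{and}\qquad
 \|Z^N-Z\|_{6,T}\toP0 .
\]
\end{proposition}

\begin{proof}
\emph{Test functions.}
Write $S^N_{t-s}\varphi=\varphi+\int_0^{t-s}S^N_rB_N\varphi\,dr$, and similarly for $P_{t-s}\varphi$. Fubini's theorem and its stochastic version give
\begin{align*}
 \ip{Z^N_t}\varphi&=M^N_t(J_N\varphi)+\int_0^tM^N_{t-r}(S^N_rJ_NB_N\varphi)\,dr,\\
 \int_KZ_t\varphi\,dm&=W_t(\varphi)+\int_0^tW_{t-r}(P_rL\varphi)\,dr .
\end{align*}
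Here we take a measurable version of $r\mapsto W(P_rL\varphi)\in C([0,T])$, which is mean-square continuous by \eqref{eq:doob}. Both sides of the second identity are then continuous in $t$, so almost surely it holds for all $t\le T$. The expected supremum over $t\le T$ of the difference of the two lines is at most
\[
 \E\sup_{t\le T}|M^N_t(J_N\varphi)-W_t(\varphi)|
 +\int_0^T\E\sup_{t\le T}\bigl|M^N_t(S^N_rJ_NB_N\varphi)-W_t(P_rL\varphi)\bigr|\,dr .
\]
By Lemma~\ref{lem:semigroup}, $\|J_N\varphi-\varphi\|_2\to0$ and
\[
 \|S^N_rJ_NB_N\varphi-P_rL\varphi\|_2\le\|B_N\varphi-L\varphi\|_2+\gamma_N(L\varphi)\to0 .
\]
Both terms therefore vanish, by Lemma~\ref{lem:noise} and dominated convergence with the bound \eqref{eq:doob}. By (G1), $\ip{Z_t}\varphi\to\int Z_t\varphi\,dm$ uniformly in $t\le T$. This proves the first assertion.

\emph{Point values.}
Fix $0<\varepsilon\le1$ and decompose
\begin{equation}\label{eq:split}
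 Z^N-Z=\Pi_\varepsilon(Z^N-Z)-(I-\Pi_\varepsilon)Z+(I-\Pi_\varepsilon)Z^N .
\end{equation}
The first term involves finitely many test functions in $D_C(L)$, so its supremum over $[0,T]\times V_N$ tends to zero in probability. By Lemma~\ref{lem:rank}, for large $N$ the second is bounded by
\[
 \omega_\varepsilon=\sup_{t\le T,\ R(x,y)\le\varepsilon}|Z_t(x)-Z_t(y)|+\varepsilon\sup_{t\le T}\|Z_t\|_K ,
\]
and $\omega_\varepsilon\to0$ almost surely as $\varepsilon\downarrow0$.

For the third term, fix $x\in V_N$ and put $\ell=J_N(n\mathbf 1_x-\rho_x)$. Then $\ip\ell u=(I-\Pi_\varepsilon)J_Nu(x)$ for all $u$, so
\[
 (I-\Pi_\varepsilon)Z^N_t(x)=\int_0^t\ip{S^N_{t-s}\ell}{dM^N_s}.
\]
With $u=(I-B_N)^{-1}\ell$, inequality \eqref{eq:smoothing} gives $\ip\ell u^2\le6\varepsilon\ip\ell u$. Consequently
\[
 \int_0^T\|S^N_s\ell\|_2^2\,ds
 \le e^{2T}\int_0^\infty\|e^{-s(I-B_N)}\ell\|_2^2\,ds
 =\frac{e^{2T}}2\ip\ell{(I-B_N)^{-1}\ell}\le3e^{2T}\varepsilon .
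\]
Also $\|S^N_s\ell\|_\infty\le p^*_N+C_\varepsilon=o(n\sqrt\eta)$ by \eqref{eq:diag}. For large $N$, Lemma~\ref{lem:moment} thus applies with $\delta=C\sqrt\varepsilon$ at every $(t,x)\in[0,T]\times V_N$. Integrating over $(t,x)$, we obtain
\[
 \E\|(I-\Pi_\varepsilon)Z^N\|_{6,T}^6\le C\varepsilon^3 .
\]
It follows from \eqref{eq:split} that, for every $\zeta>0$,
\[
 \limsup_{N\to\infty}\mathbb P\bigl(\|Z^N-Z\|_{6,T}>3\zeta\bigr)
 \le\mathbb P\bigl(T^{1/6}\omega_\varepsilon>\zeta\bigr)+C\varepsilon^3\zeta^{-6}.
\]
Letting $\varepsilon\downarrow0$ proves the second assertion.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The auxiliary linear equation.}
Define, path by path,
\[
 U^N_t=S^N_tJ_N\Phi_0+\int_0^tS^N_{t-s}J_NF(\Phi_s)\,ds+Z^N_t .
\]
Subtract \eqref{eq:mild}. Lemma~\ref{lem:semigroup} and dominated convergence give
\[
 \sup_{t\le T}\|(U^N_t-\Phi_t)-(Z^N_t-Z_t)\|_6
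 \le\gamma_N(\Phi_0)+\int_0^T\gamma_N(F(\Phi_s))\,ds\longrightarrow0
\]
almost surely. By Proposition~\ref{prop:Z}, for every $\varphi\in D_C(L)$,
\begin{equation}\label{eq:U}
 \sup_{t\le T}|\ip{U^N_t-\Phi_t}\varphi|\toP0,\qquad \|U^N-\Phi\|_{6,T}\toP0 .
\end{equation}

\emph{The residual.}
Put $r^N=f_N(U^N)-F(\Phi)$. In differential form, the definition of $U^N$ is
\begin{equation}\label{eq:Ueq}
 dU^N_t=\bigl[b_N(U^N_t)-J_Nr^N_t\bigr]dt+J_N\,dM^N_t,\qquad U^N_0=J_N\Phi_0 .
\end{equation}
We have $f_N(0)=0$ and
\[
 f_N'(z)=\frac{\beta-1}\eta-\frac\beta\eta\tanh^2(\beta\sqrt\eta\,z).
\]
Hence $f_N\to F$ locally uniformly, and $|f_N'(z)|\le C(1+z^2)$ for all $z$. Pointwise on $[0,T]\times V_N$,
\[
 |r^N|\le C(1+\Phi^2)\bigl(|U^N-\Phi|+|U^N-\Phi|^3\bigr)+|f_N(\Phi)-F(\Phi)| .
\]
Since $\Phi$ is almost surely bounded on $[0,T]\times K$, \eqref{eq:U} implies $\int_0^T\|r^N_t\|_2^2\,dt\to0$ in probability.

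\emph{The energy inequality.}
Equations \eqref{eq:H} and \eqref{eq:Ueq} have the same noise, so $w^N=H^N-U^N$ is absolutely continuous in time. By \eqref{eq:onesided}, for almost every $t$,
\[
 \frac d{dt}\|w^N_t\|_2^2
 =2\ip{b_N(H^N_t)-b_N(U^N_t)+J_Nr^N_t}{w^N_t}
 \le(2a+1)\|w^N_t\|_2^2+\|r^N_t\|_2^2 .
\]
Moreover $\|w^N_0\|_2\le\|H^N_0-\Phi_0\|_2+\gamma_N(\Phi_0)$, which tends to zero in probability by \eqref{eq:H0}. Gronwall's inequality gives
\begin{equation}\label{eq:w}
 \sup_{t\le T}\|w^N_t\|_2^2\le e^{(2a+1)T}\Bigl(\|w^N_0\|_2^2+\int_0^T\|r^N_t\|_2^2\,dt\Bigr)\toP0 .
\end{equation}

\emph{Return to the spins.}
Let $\varphi\in D_C(L)$. Since $X^N-H^N=-\eta B_NX^N$ and $B_N$ is symmetric,
\begin{align*}
 \mathcal X^N_t(\varphi)-\int_K\Phi_t\varphi\,dm
 ={}&-\eta\ip{X^N_t}{B_N\varphi}+\ip{w^N_t}\varphi\\
 &+\ip{U^N_t-\Phi_t}\varphi+\int_K\Phi_t\varphi\,d(m_N-m).
\end{align*}
The first term is at most $\sqrt\eta\,\|B_N\varphi\|_1\to0$ in absolute value, because $|X^N|=\eta^{-1/2}$. The other three tend to zero in probability, uniformly in $t\le T$, by \eqref{eq:w}, \eqref{eq:U} and (G1) respectively.

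The coupling depends neither on $T$ nor on $\varphi$. The vector $(\mathcal X^N(\varphi_i))_{i\le k}$ therefore converges locally uniformly in probability to $(\int\Phi_\cdot\,\varphi_i\,dm)_{i\le k}$. In particular it converges in law in $D(\R_+;\R^k)$.
\end{proof}

\end{document}
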